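\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathsf d}
\newcommand{\hh}{\mathsf h}
\newcommand{\Sh}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Extremes on high-dimensional hyperbolic attractors]{The Gumbel law for physical observables on high-dimensional hyperbolic attractors}
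\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a network of $m$ weakly coupled copies of a mixing hyperbolic attractor, with SRB measure $\mu$. Let $\phi$ be a smooth extensive observable, such as the total energy or momentum. We prove that $M_n=\max_{j<n}\phi\circ F^j$ obeys the Gumbel law, with explicit linear normalization and extremal index one, uniformly as $n\to\infty$ with $n\le e^{cm}$. The attractor may be fractal, the coupling graph is arbitrary, and nothing is assumed about the set where $\phi$ is maximal or about the position of its level sets. The exponential range is optimal.

We also show that the shape parameter measured at a threshold with return time $n$ is asymptotic to $-1/(2\log n)$, in a range that includes all powers of $m$. In this range it does not depend on the dimensions of the attractor.
\end{abstract}

\maketitle

\section{Introduction}

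Let $F$ be a map preserving a probability measure $\mu$, let $\phi$ be a real function on its phase space, and put
\[
X_j=\phi\circ F^j,\qquad M_n=\max\{X_0,\dots,X_{n-1}\}.
\]
In weather and climate modelling it is routine to fit a generalized extreme value (GEV) distribution to $M_n$. There $F$ is dissipative and has many degrees of freedom, $\mu$ lives on a fractal attractor, and $\phi$ is a smooth quantity such as an energy or a regional average. One would like a theorem which says that the fit is justified.

Most rigorous results concern functions of the distance to a point; see \cite{Collet,CC,book}. Carney, Holland and Nicol \cite{CHN} treated observables maximized on curves and submanifolds, for toral automorphisms, billiards and coupled expanding maps. All of these systems have invariant densities. In their closing section they raise the case of Sinai--Ruelle--Bowen (SRB) measures on fractal attractors. They point out the obstacle: a GEV limit needs the tail of $\phi$ to vary regularly, and a fractal measure offers no reason for this.

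In this paper we show that the obstacle disappears when $\phi$ involves many degrees of freedom. We consider networks of $m$ weakly coupled hyperbolic attractors and let $m$ and $n$ be large together. Even for $n$ exponentially large in $m$, the law of $M_n$ is not governed by the geometry of the attractor near the maximum of $\phi$. It is governed by an exponential tilt of $\mu$, and it is always close to a Gumbel law. To our knowledge this is the first GEV limit theorem for a general class of smooth observables on fractal attractors.

\subsection{Background on extremes for dynamical systems}

Suppose that $n\mu(X_0>u_n)\to\tau$ and $\mu(M_n\le u_n)\to e^{-\theta\tau}$. The number $\theta$ is the extremal index, and $\theta<1$ signals clustering. To prove that $\theta=1$ one checks a mixing condition $D(u_n)$ and a condition $D'(u_n)$ which excludes short returns \cite{LLR}. For statistical use the levels should be linear, $u_n=b_n+y/a_n$. The limit is then a GEV law $\exp\{-(1+\xi y)^{-1/\xi}\}$ with shape parameter $\xi$. The case $\xi=0$ is the Gumbel law $\exp\{-e^{-y}\}$.

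For singular measures linear levels may not exist. Del Amo, Datseris and Holland \cite{ADH} examine the failure of regular variation for distance observables. Kern and Sterk \cite{KS} obtain max-semistable laws for processes built from Bernoulli convolutions. For coupled maps, extreme value laws for synchronization are proved in \cite{FGGV,HV,CHN}, where the limit $n\to\infty$ is taken at fixed $m$.

\subsection{Physical observables in high dimension}

Linear and quadratic observables $x\cdot v$ and $x\cdot Ax$ were studied by Holland, Vitolo, Rabassa, Sterk and Broer \cite{HVRSB} and by Lucarini, Faranda, Wouters and Kuna \cite{LFWK}. Under scaling assumptions on $\mu$ at the maximum, these authors arrived at the formula
\begin{equation}\label{eq.pred}
\xi=-\frac1{d_s+d_u/2}
\end{equation}
for maps, where $d_s$ and $d_u$ are the stable and unstable dimensions. In simulations of high-dimensional atmospheric models, fitted shape parameters approach such values very slowly, when they do so at all \cite{GBL,HBL}. Theorem \ref{thm.shape} identifies what is measured instead in our class of systems.

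Two bodies of earlier work are close to ours. For maxima of \emph{independent} copies of a sum of \emph{independent} variables, Gumbel limits follow from classical large deviation expansions \cite{BR}; see \cite{Durrett,ACH}. Here neither kind of independence is available and $\phi$ need not be a sum. For coupled hyperbolic maps on lattices, the SRB measure has been represented as a space-time Gibbs state \cite{PS,BK,JP,BFG}. We use this idea in a form that needs no lattice. For all-to-all coupling, Bahsoun, Liverani and S\'elley \cite{BLS} study the mean-field limit of Anosov maps, and \cite{ETT,Cheng} prove propagation of chaos and Gaussian fluctuations for circle maps. These papers do not concern extremes.

\subsection{Organization of the paper}

Section \ref{sec.results} contains the statements. Section \ref{sec.proof} contains the proofs, and begins with an outline and with the sources of the methods. Section \ref{sec.disc} describes what remains open.

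\section{Statement of Results}\label{sec.results}

\subsection{Networks of hyperbolic attractors}

Fix a $C^5$ map $f:\R^d\to\R^d$ and a bounded open set $\Omega$ with $f(\overline\Omega)\subset\Omega$. We assume that $f$ is a diffeomorphism from a neighborhood of $\overline\Omega$ onto its image, and that $\Lambda=\bigcap_k f^k(\Omega)$ is hyperbolic and topologically mixing. Let $\mu_0$ be its SRB measure. Fix a closed ball $B$ containing $\overline\Omega$ in its interior. The network is the map
\[
F(x)_i=f(x_i)+G_i(x),\qquad x=(x_1,\dots,x_m)\in B^m .
\]

We measure the coupling by a norm that extends the maximal row and column sum of a matrix. For a nonnegative array $T=(T_{i_1\dots i_k})$ with indices in $\{1,\dots,m\}$, let $\|T\|$ be the largest sum obtained by fixing one of the indices and summing over all the others. Let $|T|_1$ be the sum of all entries. Write
\[
[D^kG]_{i\,i_1\dots i_k}=\sup_{B^m}|\partial_{i_1}\cdots\partial_{i_k}G_i|,\qquad
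[D^k\phi]_{i_1\dots i_k}=\sup_{B^m}|\partial_{i_1}\cdots\partial_{i_k}\phi| ,
\]
where $\partial_i$ is the derivative in $x_i\in\R^d$. Our assumption on the coupling is:
\begin{itemize}
\item[(A)] $G$ is $C^4$ and $\|[D^kG]\|\le\eps$ for $0\le k\le4$.
\end{itemize}
If $\eps$ is small, depending on $f$ but not on $m$, then $\bigcap_kF^k(\Omega^m)$ is a mixing hyperbolic attractor (Lemma \ref{lem.shadow}). Its SRB measure is denoted by $\mu$.

\begin{remark}
Up to a constant factor, (A) holds for $G_i=\eps\sum_ja_{ij}g(x_i,x_j)$ whenever $g$ is smooth and the absolute row and column sums of $(a_{ij})$ are bounded. This covers lattices, graphs of bounded degree and smooth all-to-all coupling. The local system may be a solenoid or a Plykin attractor. Anosov maps of $\mathbb T^2\subset\mathbb C^2$ are included by adding a radial contraction, and expanding circle maps are included as factors of solenoids.
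\end{remark}

\subsection{Extensive observables}

We assume that for some numbers $N,\kappa>0$:
\begin{itemize}
\item[(B)] $\phi$ is $C^3$, $\|[D^k\phi]\|\le1$ for $k=1,2,3$, and $|[D\phi]|_1+|[D^2\phi]|_1\le N$;
\item[(C)] $\sigma^2:=\Var_\mu(\phi)\ge\kappa N$.
\end{itemize}
One can always take $N=2m$ in (B). In general $N$ counts the sites that $\phi$ involves, so sums over a region of a much larger network are allowed. Condition (B) implies $\sigma^2\le CN$, and (C) asks that this order be attained. It is easy to check.

\begin{proposition}\label{prop.var}
Assume {\rm(A)} and {\rm(B)}. Suppose that for each $x\in\Lambda^m$ there are at least $\kappa'N$ sites $i$ such that $\phi$ has oscillation at least $\kappa'$ when $x_i$ alone varies over $\Lambda$. If $\eps$ is small in terms of $f$ and $\kappa'$, then {\rm(C)} holds with $\kappa=\kappa(f,\kappa')>0$.
\end{proposition}

For example, suppose that $\Lambda$ lies in no quadric. Then fixed multiples of the following observables satisfy (B) and (C) with $N=2m$: the momentum $\sum_i x_i\cdot v_i$, if the $|v_i|$ are bounded above and below; and the energy $\sum_{i,j} x_i\cdot A_{ij}x_j$, if $A$ is symmetric, $\sum_j|A_{ij}|$ is bounded above and $|A_{ii}|$ is bounded below.

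Define
\[
K(s)=\log\int e^{s\phi}\,d\mu,\qquad I(s)=sK'(s)-K(s).
\]
The function $I$ is strictly increasing on $[0,\infty)$. Let $\beta>0$ solve $I(\beta)=\log n$, and set
\begin{equation}\label{eq.ab}
a_n=\beta,\qquad b_n=K'(\beta)-\frac1\beta\log\Big(\beta\sqrt{2\pi K''(\beta)}\Big).
\end{equation}
In the theorems below, $f$ and $\kappa$ are fixed, while $m$, $G$, $\phi$ and $N$ may vary in any way that respects the hypotheses. The limits are therefore uniform in these data.

\begin{theorem}\label{thm.main}
There is $\eps_0=\eps_0(f)>0$, and for each $\kappa>0$ there is $c_0=c_0(f,\kappa)>0$, with the following property. Assume {\rm(A)} with $\eps\le\eps_0$, {\rm(B)} and {\rm(C)}. Let $n\to\infty$ with $n\le e^{c_0N}$. Then $\beta$ exists, and for every $y\in\R$
\[
n\,\mu(\phi>b_n+y/a_n)\to e^{-y},\qquad
\mu\big(a_n(M_n-b_n)\le y\big)\to\exp\{-e^{-y}\}.
\]
In particular the extremal index is $1$. Moreover the points $(j/n,\,a_n(X_j-b_n))$, $0\le j<n$, converge in distribution to the Poisson process on $[0,1]\times(-\infty,\infty]$ with intensity $dt\,e^{-y}dy$.

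If $(\log n)^3=o(N)$, then \eqref{eq.ab} may be replaced by
\begin{equation}\label{eq.gauss}
a_n=\frac{\sqrt{2\log n}}\sigma,\qquad
b_n=\mu(\phi)+\sigma\Big(\sqrt{2\log n}-\frac{\log(4\pi\log n)}{2\sqrt{2\log n}}\Big).
\end{equation}
\end{theorem}

No transversality, non-periodicity or non-lattice condition is imposed.

\begin{remark}\label{rem.sharp}
The range of $n$ is optimal up to the value of $c_0$. Take $G=0$, a smooth $\varphi$ that is not constant on $\Lambda$, and $\phi=m\,g(m^{-1}\sum_i\varphi(x_i))$. Here $g$ is smooth and nondecreasing, $g'(\mu_0(\varphi))>0$, and $g$ is constant on $[b,\infty)$ for some $b<\max_\Lambda\varphi$. A fixed multiple of $\phi$ satisfies (B), and for large $m$ it satisfies (C) by the central limit theorem. The event $\sum_i\varphi(x_i)\ge bm+1$ has measure at least $e^{-Cm}$. Apply Proposition \ref{prop.mix} and Chebyshev's inequality to a smoothed count of visits to it. This shows that $M_n=\max\phi$ with probability tending to $1$ once $n\ge e^{2Cm}$.
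\end{remark}

\subsection{Additive observables}

For sums of single-site terms the Gumbel law persists on every exponential time scale, if the coupling is weak enough.

\begin{theorem}\label{thm.add}
Let $\varphi:B\to\R$ be $C^3$ and let $0<S<-\log\mu_0(\varphi=\max_\Lambda\varphi)$, where $-\log0=\infty$. There is $\eps_1=\eps_1(f,\varphi,S)>0$ such that, under {\rm(A)} with $\eps\le\eps_1$, the conclusions of Theorem \ref{thm.main} hold for $\phi=\sum_i\varphi(x_i)$ and $N=2m$ as $n\to\infty$ with $n\le e^{Sm}$.
\end{theorem}

\subsection{The shape parameter}

For a threshold $u$ let $e_k(u)$ be the mean of $(\phi-u)^k$ conditional on $\phi>u$. The shape parameter at this threshold is defined, as in \cite{LFWK}, by
\[
\xi(u)=\frac12\Big(1-\frac{e_1(u)^2}{e_2(u)-e_1(u)^2}\Big).
\]
It equals $\xi$ if the excess has a generalized Pareto law of shape $\xi<1/2$.

\begin{theorem}\label{thm.shape}
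Assume {\rm(A)} with $\eps\le\eps_0$, {\rm(B)} and {\rm(C)}. Let $u=\mu(\phi)+y\sigma$, where $y\to\infty$ and $y^{12}=o(N)$, and let $n=1/\mu(\phi>u)$ be the mean return time. Then
\[
\xi(u)\sim-\frac1{y^2}\sim-\frac1{2\log n}.
\]
\end{theorem}

\begin{remark}
This is the penultimate behavior known for Gaussian samples since Fisher and Tippett \cite{FT}. Since $d_u\ge m$, the value \eqref{eq.pred} has modulus at most $2/m$. So for $\log n=o(N^{1/6})$ the measured shape parameter is of larger order than \eqref{eq.pred}, and its leading term carries no information on $d_s$ or $d_u$.
\end{remark}

\section{Extreme value scheme of proof}\label{sec.proof}

We need the tail asymptotics of $\phi$ and versions of $D(u_n)$ and $D'(u_n)$, all uniformly in $m$. The tail is the main difficulty, since a probability as small as $e^{-cm}$ must be found up to a factor $1+o(1)$.

We first write $\mu$ as a limit of Gibbs measures in which the spin at a site is a whole periodic orbit of $f$. We then resample one site at a time. This operation is a contraction, as in the work of Dobrushin and Gross \cite{Dob,Gross}, and solving its Poisson equation gives a covariance formula of the kind used by Chatterjee \cite{Cha}. The formula yields mixing, and a central limit theorem for the tilted measures. To make the latter local we use exchangeable pairs, an idea that appears for integer-valued variables in \cite{RR}. The small jumps that this needs come from the connectedness of $\Lambda$.

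The letters $C,c$ denote positive constants independent of $m$, $N$, $n$, $\eps$, and of the period $p$ and lag $\tau$ below. They depend on $G$ and $\phi$ only through the fixed data of the theorem being proved.

\subsection{The SRB measure as a limit of Gibbs measures}

Fix a closed ball $B_0\subset\operatorname{int}B$ with $\overline\Omega\subset\operatorname{int}B_0$. Fix $\alpha>0$ such that $Df^k|_{E^s}$ and $Df^{-k}|_{E^u}$ have norm at most $Ce^{-2\alpha k}$ on $\Lambda$. For large $p$ let $\mathcal I=\{1,\dots,m\}\times\Z_p$, and let $|t|$ be the distance from $t$ to $0$ in $\Z_p=\Z/p\Z$. For $z\in B_0^{\mathcal I}$ put $z_t=(z_{i,t})_i$. We call $z$ an \emph{orbit} if $z_{i,t}\in\Lambda$ and $z_{i,t+1}=f(z_{i,t})$ throughout. Every time shift is denoted by $\Sh$.

For a function $A$ on $B_0^{\mathcal I}$ and $a_l=(i_l,t_l)\in\mathcal I$, put
\[
\delta_{a_1\dots a_k}A=\sup|\partial_{a_1}\cdots\partial_{a_k}A|,\qquad
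[D^kA]_{i_1\dots i_k}=\sum_{t_1,\dots,t_k}e^{\alpha\max_l|t_l|}\,\delta_{a_1\dots a_k}A .
\]
For a map $w$ into $(\R^d)^{\mathcal I}$ commuting with $\Sh$, put $[D^kw]_{i\,i_1\dots i_k}=[D^kw_{i,0}]_{i_1\dots i_k}$.

If arrays $T,T'$ are multiplied and summed over one common index, the result $T''$ satisfies
\begin{equation}\label{eq.tree}
\|T''\|\le\|T\|\,\|T'\|,\qquad |T''|_1\le|T|_1\|T'\|,
\end{equation}
provided it has an index left. The time weights are submultiplicative. Hence the norm of each term in the chain rule is at most the product of the norms of its factors.

\begin{lemma}\label{lem.shadow}
Let $\eps$ be small in terms of $f$. Then $\bigcap_kF^k(\Omega^m)$ is a hyperbolic attractor, and there is a H\"older homeomorphism $\hh$ from $\Lambda^m$ onto it conjugating $f^{\times m}$ to $F$. For large $p$ there is a $C^4$ map $w$ on $B_0^{\mathcal I}$ commuting with $\Sh$, and a function $U=\sum_tU_0\circ\Sh^t$, such that
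\[
\|[D^kw]\|\le C\eps\quad(0\le k\le4),\qquad \|[D^kU_0]\|\le C\eps\quad(1\le k\le3),
\]
and such that every orbit $z$ satisfies $z_t+w(z)_t=\hh(z_t)$ and
\begin{equation}\label{eq.det}
|\det(\Id-DF^p(\hh z_0))|^{-1}=e^{U(z)}\prod_i|\det(\Id-Df^p(z_{i,0}))|^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{An approximate inverse.} Consider first one site, and let $(L_zv)_t=v_t-Df(z_{t-1})v_{t-1}$. If $z$ is an orbit then $L_z$ is invertible and $(L_z^{-1}v)_t=\sum_{k\in\Z}\Gamma_k(z_t)v_{t-k}$. Here $\Gamma_k(z_t)$ is $Df^k\Pi^s$ for $k\ge0$ and $-Df^k\Pi^u$ for $k<0$, evaluated at $z_{t-k}$, and $\Pi^s,\Pi^u$ are the projections of the splitting. The $\Gamma_k$ are continuous on $\Lambda$ and $|\Gamma_k|\le Ce^{-2\alpha|k|}$.

Keep the terms with $|k|\le k_0$ and approximate each by a smooth function on $\R^d$. This defines an operator $\tilde\Gamma_z$ for all sequences $z$. Row $t$ of $\Id-\tilde\Gamma_zL_z$ has finitely many entries $e_k$, which are smooth functions of $z_{t-k_0-1},\dots,z_{t+k_0}$. We can arrange that $\sum_ke^{\alpha|k|}\sup|e_k|\le1/4$, where the supremum is over a neighborhood of the compact set of orbit segments. Let $\chi$ be a smooth cutoff with values in $[0,1]$, supported in this neighborhood and equal to $1$ near that set. None of these choices depends on $p$. At and near an orbit, both $\tilde\Gamma_zL_z$ and $L_z$ are invertible, so $\tilde\Gamma_z$ is invertible.

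\emph{Construction of $w$.} Let $\tilde\Gamma_z$ and $\chi$ act on each site separately, and put
\begin{gather*}
\mathcal R(z,w)_t=w_t-F(z_{t-1}+w_{t-1})+f^{\times m}(z_{t-1}),\\
\mathcal T(z,w)_{i,t}=\chi(z_{i,t-k_0-1},\dots,z_{i,t+k_0})\,\big(w-\tilde\Gamma_z\mathcal R(z,w)\big)_{i,t}.
\end{gather*}
On the set $|w|_\infty\le r$, with $r$ small, the array norms of $D_w\mathcal R-L_z$ and of $D_z^k\mathcal R$, $0\le k\le4$, are $O(r+\eps)$. Therefore
\[
\|[D_w\mathcal T]\|\le\tfrac14+C(r+\eps),\qquad \|[D_z^k\mathcal T]\|\le C(r+\eps)\quad(1\le k\le4),
\]
and all derivatives of $\mathcal T$ up to order $4$ have bounded array norm. Also $|\mathcal T(z,0)|_\infty\le C\eps$. Fix a small $r$. For small $\eps$ the map $\mathcal T(z,\cdot)$ is a contraction of this ball, and its fixed point $w(z)$ is $C^4$ with $|w|_\infty\le C\eps$. We may thus use the bounds above with $C\eps$ in place of $r$.

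Differentiate $w=\mathcal T(z,w)$ $k$ times. The result is $D^kw=D_w\mathcal T\,D^kw+D^k_z\mathcal T$ plus terms containing at least one factor $D^lw$ with $1\le l<k$. By \eqref{eq.tree} and induction, $\|[D^kw]\|\le C\eps$. At and near an orbit, the fixed point equation is equivalent to $\mathcal R(z,w)=0$.

\emph{The conjugacy.} The contraction argument also applies to sequences indexed by $\Z$. So each orbit $z$ has exactly one $F$-orbit within distance $r$, namely $z+w(z)$, and we set $\hh(z_0)=z_0+w(z)_0$. For small $\eps$, $F$ maps $\overline\Omega^m$ into $\Omega^m$ and is an embedding there, since $G$ is $\eps$-Lipschitz for the maximum norm. Each coordinate of a full $F$-orbit in $\Omega^m$ is an $\eps$-pseudo-orbit of $f$ in $\Omega$. It therefore lies near $\Lambda$ and is $r$-shadowed by an orbit in $\Lambda$. Thus $\hh$ is onto. It is injective because $f|_\Lambda$ is expansive, and continuous because its graph is closed.

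In the maximum of adapted norms over the sites, $DF(\hh z_0)$ is within $C\eps$ of $\bigoplus_iDf(z_{i,0})$. The cone criterion gives hyperbolicity. Conjugacies between hyperbolic sets are H\"older \cite[Theorem 19.1.2]{KH}.

\emph{The potential.} Near an orbit, $x=z+w(z)$ satisfies $x_t-F(x_{t-1})=z_t-f^{\times m}(z_{t-1})$. At a periodic $F$-orbit, the map $x\mapsto(x_t-F(x_{t-1}))_t$ has Jacobian determinant $\det(\Id-DF^p(x_0))$, and likewise for $f^{\times m}$. So \eqref{eq.det} holds with $U=\log\det(\Id+Dw)$. We have $U=\sum_tU_0\circ\Sh^t$, where
\[
U_0=\sum_{l\ge1}\frac{(-1)^{l-1}}l\sum_i\tr\big((Dw)^l\big)_{(i,0),(i,0)}.
\]
A derivative of order $k\in\{1,2,3\}$ of the $l$th trace consists of $l^k$ cyclic products of $l$ derivatives of $w$. After taking absolute values, drop the constraint that closes the cycle. Then \eqref{eq.tree} bounds the array norm of each product by $d(C\eps)^l$. Summing over $l$ completes the proof.
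\end{proof}

Let $\pi:\Sigma\to\Lambda$ be the finite-to-one H\"older coding by a mixing subshift of finite type \cite{Bowen}, and let $\psi=-\log|\det Df|_{E^u}|\circ\pi$. Let $\Sigma_p$ be the set of $p$-periodic sequences. Each $\zeta\in\Sigma_p$ determines a one-site orbit $z(\zeta)=(\pi\Sh^t\zeta)_t$. For a function $V$ on $B_0^{\mathcal I}$, let $\nu_V$ be the probability on $\Sigma_p^m$ with weights proportional to
\[
\exp\Big\{V\big(z(\zeta_1),\dots,z(\zeta_m)\big)+\sum_{i,t}\psi(\Sh^t\zeta_i)\Big\}.
\]
Functions of $z$ are regarded as random variables on this space.

Fix $F$ and let $p\to\infty$. At periodic points of a hyperbolic set, $|\det(\Id-DF^p)|$ is uniformly asymptotic to $|\det DF^p|_{E^u}|$, and the same holds for $f$. By \eqref{eq.det}, $\nu_U$ has weights proportional to $(1+o(1))|\det DF^p|_{E^u}(\hh z_0)|^{-1}$. On the mixing subshift $\Sigma^m$, periodic point measures weighted by a H\"older potential converge to its equilibrium state \cite[Theorem 20.3.7]{KH}. In our case that state projects to the SRB measure \cite{Bowen}. Hence
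\begin{equation}\label{eq.limit}
\text{the law of $\hh(z_0)$ under $\nu_U$ converges weakly to $\mu$ as $p\to\infty$.}
\end{equation}

We use the name $X_t$ also for the function $\phi(z_t+w(z)_t)$, which equals $\phi(F^t\hh z_0)$ on orbits. By (B), Lemma \ref{lem.shadow} and \eqref{eq.tree},
\begin{equation}\label{eq.X}
\begin{gathered}
\|[D^kX_0]\|\le C\quad(1\le k\le3),\qquad |[DX_0]|_1+|[D^2X_0]|_1\le CN,\\
\|[D^k(X_0-\phi(z_0))]\|\le C\eps\quad(k=1,2).
\end{gathered}
\end{equation}

\subsection{Estimates at a single site}

Put $\dd(s,t)=\big||s|-|t|\big|$, so that $\dd(s,t)\le|s-t|$.

\begin{lemma}\label{lem.site}
Let $m=1$, and suppose that $\delta_tV\le R$ and $\delta_{st}V\le Re^{-\alpha|s-t|/2}$. The following hold for $\nu_V$, with constants depending only on $f$ and $R$.
\begin{enumerate}
\item[(a)] Given $\zeta^*\in\Sigma_p$ and two arcs in $\Z_p$ of length at most $L$, the probability that $\zeta=\zeta^*$ on both arcs is at least $c(L)>0$.
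\item[(b)] There is $\gamma_0>0$ such that $|\Cov(A,A')|\le C\sum_{s,t}e^{-\gamma_0\dd(s,t)}\,\delta_sA\,\delta_tA'$ for all $C^1$ functions $A,A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H(\zeta)=V(z(\zeta))+\sum_t\psi(\Sh^t\zeta)$. Choose $\rho\in[e^{-\alpha/2},1)$ so that $\pi\zeta$ and $\psi(\zeta)$ change by at most $C\rho^k$ when only symbols at distance at least $k$ from $0$ change. Then altering $k$ symbols changes $H$ by at most $Ck$.

Choose $M$ such that any two symbols can be joined through exactly $M$ intermediate ones. Overwrite $\zeta$ by $\zeta^*$ on the two arcs, and on any gap between them of length at most $2M$. Then repair $M$ symbols beyond each end. This map is boundedly many-to-one and changes $H$ by a bounded amount, which proves (a).

Call $\{t:|t|=k\}$ \emph{layer} $k$, and let $\mathcal G_k$ be generated by the symbols in the layers $\ge k$. Write $\zeta=(a,b)$, where $b$ is the part in those layers. Suppose that $b,b'$ agree on the layers $k,\dots,k+l-1$, with $l\ge1$. They admit the same inner words $a,a'$, and for a fixed $\rho_1\in(\sqrt\rho,1)$
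\begin{equation}\label{eq.dist}
|H(a,b)-H(a',b)-H(a,b')+H(a',b')|\le C\rho_1^l .
\end{equation}
Indeed, changing $a$ moves $z_t$ by at most $C\min(1,\rho^{|t|-k})$, and changing $b$ moves it by at most $C\min(1,\rho^{k+l-|t|})$. The mixed differences of $z_t$ and of $\psi\circ\Sh^t$ obey both bounds, so their sums over $t$ are $O(\rho^{l/2})$. Now interpolate bilinearly between the four orbits in the convex set $B_0^{\Z_p}$, and use the bounds on $DV$ and $D^2V$. This gives \eqref{eq.dist}.

For $\mathcal G_k$-measurable $g$, let $v_k(g)$ be the supremum of $\rho_1^{-l}|g(b)-g(b')|$ over all such $l,b,b'$. Let $q=l_0+M$, let $k+q\le p/2$, and put $\tilde g=E(g\mid\mathcal G_{k+q})$. Then
\[
v_{k+q}(\tilde g)\le\rho_1^qv_k(g)+C_1\osc g,\qquad
\osc\tilde g\le(1-c)\osc g+c\rho_1^{l_0}v_k(g),
\]
where $C_1\ge1$ does not depend on $l_0$, and $c=c(l_0)\in(0,1)$. The first bound follows from \eqref{eq.dist}. For the second, the construction in (a) shows that, given $\mathcal G_{k+q}$, the layers $k,\dots,k+l_0-1$ agree with a fixed $\zeta^*$ with probability at least $c$. Choose $l_0$ with $8C_1\rho_1^{l_0}\le1$. Then $\max\{\osc g,\,v_k(g)/4C_1\}$ contracts by the factor $1-c/2$ at each such step.

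Apply this to the conditional probability, given $\mathcal G_j$, of an event in the layers $<j$. We find $\rho_2<1$ such that, for $j\le k$, any two conditional laws of the layers $<j$ given $\mathcal G_k$ are within $C\rho_2^{k-j}$ in total variation. Two laws on finite words have a coupling that attains the total variation distance for all $j$ at once: match as much mass as possible on whole words, then match what remains on words shortened by one layer, and so on.

Use this coupling for two values of the layers $\ge k$ that differ only in layer $k$. It gives $E|z_t-z'_t|\le Ce^{-2\gamma_0||t|-k|}$ for some $\gamma_0>0$; when $|t|<k$, take $j$ midway between $|t|$ and $k$. Hence
\[
|E(A\mid\mathcal G_k)-E(A\mid\mathcal G_{k+1})|\le C\sum_te^{-2\gamma_0||t|-k|}\,\delta_tA .
\]
Since $\Cov(A,A')$ is the sum over $k$ of the expected products of these increments, (b) follows.
\end{proof}

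\subsection{Resampling one site at a time}

We call $V$ \emph{$R$-admissible} if there are symmetric arrays $J^1,J^2,J^3$ of norm at most $R$ with
\[
\delta_{a_1\dots a_k}V\le J^k_{i_1\dots i_k}\exp\Big\{-\frac\alpha2\max_{l,l'}|t_l-t_{l'}|\Big\},\qquad k=1,2,3,
\]
and if the off-diagonal part $J$ of $J^2$ satisfies $\|J\|\le\eps_R$. The small number $\eps_R$ depends only on $f$ and $R$, and is fixed in Lemma \ref{lem.cov}. For the potentials
\begin{equation}\label{eq.tilt}
V=U+s\big((1-r)X_0+rX_\tau\big),\qquad s\ge0,\quad0\le r\le1,
\end{equation}
we can take $J^k=[D^kU_0]+s[D^kX_0]$. So they are $1$-admissible if $\eps\le\eps_0$ and $s\le s_0$, where $\eps_0,s_0>0$ depend only on $f$. This is the $\eps_0$ of Theorem \ref{thm.main}.

Let $V$ be $R$-admissible and $\nu=\nu_V$. Let $E_i$ be the conditional expectation given all sites other than $i$. Its formula is a weighted average over $\zeta_i\in\Sigma_p$, which makes sense for arbitrary values of the other coordinates. Thus $E_i$ acts on smooth functions on $B_0^{\mathcal I}$. Write $\Cov_i$ and $\Var_i$ for the corresponding covariance and variance. Write $\Cum_i$ for the $E_i$-mean of a product of three functions, each centered by $E_i$. For $a$ not on site $i$,
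\begin{equation}\label{eq.diff}
\partial_aE_iA=E_i\partial_aA+\Cov_i(A,\partial_aV).
\end{equation}
Fix $\gamma>0$ with $2\gamma<\min(\gamma_0,\alpha/2)$. By Lemma \ref{lem.site}(b), for $j\ne i$,
\begin{equation}\label{eq.star}
|\Cov_i(A,\partial_{(j,t)}V)|\le CJ_{ij}\sum_{t'}e^{-2\gamma\dd(t',t)}\,\delta_{(i,t')}A .
\end{equation}

Given a lag $\tau$, define
\[
\omega(t)=e^{-\gamma\min\{\dd(t,0),\,\dd(t,\tau)\}},\qquad
\ell_i(A)=\sum_t\frac{\delta_{(i,t)}A}{\omega(t)},\qquad
\ell^{(2)}(A)=\sum_{a,b}\delta_{ab}A,
\]
where the last sum is over $a,b$ on different sites. We take $\tau=0$ unless $X_\tau$ is involved. Note that $\omega(t')\le e^{\gamma\dd(t',t)}\omega(t)$, that $\sum_t\omega(t)^{1/2}\le C$, and that the oscillation of $A$ in site $i$ is at most $C\sum_t\delta_{(i,t)}A\le C\ell_i(A)$. By \eqref{eq.X}, the functions $A=X_0$ and $A=X_\tau$ satisfy
\begin{equation}\label{eq.ext}
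\max_i\ell_i(A)\le C,\qquad\sum_i\ell_i(A)+\ell^{(2)}(A)\le CN .
\end{equation}

\begin{lemma}\label{lem.cov}
For each $C^1$ function $A$ there is a function $\hat A$ such that, for all $A'$,
\begin{equation}\label{eq.cov}
\Cov_\nu(A,A')=\sum_i\nu\big(\Cov_i(\hat A,A')\big).
\end{equation}
It satisfies $\max_i\ell_i(\hat A)\le2\max_i\ell_i(A)$ and $\sum_i\ell_i(\hat A)\le2\sum_i\ell_i(A)$. In particular
\begin{equation}\label{eq.covb}
|\Cov_\nu(A,A')|\le C\max_i\ell_i(A)\sum_a\delta_aA'.
\end{equation}
If $A$ is $C^2$, then $\ell^{(2)}(\hat A)\le\ell^{(2)}(A)+C\sum_i\ell_i(A)$.
\end{lemma}

\begin{proof}
We have $\ell_i(E_iA)=0$. For $j\ne i$, \eqref{eq.diff} and \eqref{eq.star} give
\begin{equation}\label{eq.contr}
\ell_j(E_iA)\le\ell_j(A)+CJ_{ij}\ell_i(A).
\end{equation}
Let $P=m^{-1}\sum_iE_i$. If $\eps_R$ is small, $P$ contracts both $\max_i\ell_i$ and $\sum_i\ell_i$ by the factor $1-1/(2m)$. So the series $\hat A=m^{-1}\sum_{l\ge0}(P^lA-\nu(A))$ converges in $C^1$ and has the stated first order bounds. It solves $\sum_i(\hat A-E_i\hat A)=A-\nu(A)$, which gives \eqref{eq.cov}.

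Now let $a=(j,s)$ and $b=(k,t)$, with $i,j,k$ distinct. Then
\begin{align*}
\partial_a\partial_bE_iA={}&E_i\partial_a\partial_bA+\Cov_i(\partial_aA,\partial_bV)+\Cov_i(\partial_bA,\partial_aV)\\
&+\Cov_i(A,\partial_a\partial_bV)+\Cum_i(A,\partial_aV,\partial_bV).
\end{align*}
Sum the suprema of these terms over $i,a,b$. The first contributes at most $(m-2)\ell^{(2)}(A)$. By \eqref{eq.star}, the next two contribute at most $C\eps_R\ell^{(2)}(A)$, and we require $C\eps_R\le1$. The bound on $D^3V$ shows that the fourth contributes at most $C\sum_i\ell_i(A)$.

The last term is the covariance of any one of its arguments with the product of the other two, centered. The three choices, with Lemma \ref{lem.site}(b), bound it by $CJ_{ij}J_{ik}\ell_i(A)$ times
\[
\min\big\{\omega(s)+\omega(t),\ \omega(t)+e^{-\gamma\dd(s,t)},\ \omega(s)+e^{-\gamma\dd(s,t)}\big\}.
\]
If $\omega(t)\le\omega(s)$, this minimum is at most $(2\omega(s))^{1/2}(\omega(t)+e^{-\gamma\dd(s,t)})^{1/2}$, and the other case is symmetric. So its sum over $s,t$ is bounded. Altogether
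\[
\ell^{(2)}(PA)\le\Big(1-\frac1m\Big)\ell^{(2)}(A)+\frac Cm\sum_i\ell_i(A).
\]
Apply this to $P^lA$ and sum over $l$ to obtain the last claim.
\end{proof}

\subsection{Checking condition $D(u_n)$}

\begin{proposition}\label{prop.mix}
Assume {\rm(A)} with $\eps\le\eps_0$, and {\rm(B)}. Let $g:\R\to\R$ and $\Psi:\R^{k+1}\to\R$ be $C^1$, with each first partial derivative bounded by $L$. Then for all $t,k\ge0$
\[
\big|\Cov_\mu\big(g(X_0),\Psi(X_t,\dots,X_{t+k})\big)\big|\le CL^2Ne^{-ct}.
\]
\end{proposition}

\begin{proof}
Take $V=U$ and $p>2(t+k)$, and call the two functions $A$ and $A'$. We have $\sum_i\ell_i(\hat A)\le CLN$ and $\delta_{(i,s)}\hat A\le\ell_i(\hat A)e^{-\gamma|s|}$. By \eqref{eq.X},
\[
\delta_{(i,s')}A'\le CL\sum_{l=t}^{t+k}e^{-\alpha|l-s'|}\le CLe^{-\gamma(t-|s'|)/2}.
\]
Lemma \ref{lem.site}(b) gives $|\Cov_i(\hat A,A')|\le CL\ell_i(\hat A)e^{-\gamma t/2}$. Now use \eqref{eq.cov} and \eqref{eq.limit}.
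\end{proof}

\subsection{The tilted measures}

Put $d\mu_s=e^{s\phi-K(s)}d\mu$, so that $\phi$ has mean $K'(s)$ and variance $K''(s)$ under $\mu_s$. Put
\[
K_\tau(s)=\log\int e^{s(X_0+X_\tau)/2}\,d\mu .
\]
We shall derive the extreme value law from the following properties. They are to hold for some constants $R,\beta_1,c$ and all $0\le s\le\beta_1$, and they are verified in Sections \ref{sec.pmain} and \ref{sec.padd}.
\begin{itemize}
\item[(H0)] The potentials \eqref{eq.tilt} are $R$-admissible.
\item[(H1)] $K''(s)\ge cN$.
\item[(H2)] $K_\tau(s)\le K(s)-cs^2N$ for all $\tau\ge1$.
\end{itemize}

\begin{proposition}\label{prop.clt}
Under {\rm(H0)} we have $K_\tau''(s)+|K_\tau'''(s)|\le CN$ for $\tau\ge0$ and $0\le s\le\beta_1$. If {\rm(H1)} also holds, and $Z$ is standard normal, then for every Lipschitz $h$
\begin{equation}\label{eq.wass}
\big|\mu_s(h(\phi))-Eh\big(K'(s)+\sqrt{K''(s)}\,Z\big)\big|\le C\operatorname{Lip}(h).
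\end{equation}
\end{proposition}

\begin{proof}
Let $A=(X_0+X_\tau)/2$ and $\nu=\nu_{U+sA}$. By \eqref{eq.ext} and \eqref{eq.covb}, $\Var_\nu A\le CN$. Put $T=\sum_i\Cov_i(\hat A,A)$, so that $\nu(T)=\Var_\nu A$. For $a=(j,t)$ with $j\ne i$,
\[
\partial_a\Cov_i(\hat A,A)=\Cov_i(\partial_a\hat A,A)+\Cov_i(\hat A,\partial_aA)+\Cum_i(\hat A,A,\partial_aV).
\]
Summed over $i$ and $a$, the first two terms are at most $C\ell^{(2)}(\hat A)+C\ell^{(2)}(A)$. By \eqref{eq.star}, the third is at most $CJ_{ij}\ell_i(A)\omega(t)$. Hence $\sum_a\delta_aT\le CN$.

For $g\in C^2(\R)$, Taylor's formula gives
\[
\Cov_i(\hat A,g(A))=g'(A)\Cov_i(\hat A,A)+O\big(\|g''\|_\infty\ell_i(A)\big).
\]
By \eqref{eq.covb}, $|\Cov_\nu(g'(A),T)|\le CN\|g''\|_\infty$. So \eqref{eq.cov} yields
\begin{equation}\label{eq.stein}
\big|\Cov_\nu(A,g(A))-\Var_\nu(A)\,\nu(g'(A))\big|\le CN\|g''\|_\infty .
\end{equation}
By \eqref{eq.limit}, this and the variance bound hold also for $\mu$ tilted by $e^{sA}$. The choice $g(x)=(x-K_\tau'(s))^2$ bounds $K_\tau'''(s)$.

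For smooth $h$, Stein's equation $g'(x)-xg(x)=h(x)-Eh(Z)$ has a solution with $\|g''\|_\infty\le2\|h'\|_\infty$ \cite[Lemma 2.4]{CGS}. So \eqref{eq.stein} with $\tau=0$ shows that the standardized $\phi$ is within Wasserstein distance $CNK''(s)^{-3/2}$ of $Z$. Rescaling and (H1) give \eqref{eq.wass}.
\end{proof}

Estimate \eqref{eq.wass} says nothing on intervals of bounded length, which is the scale that matters when $\log n$ is of order $N$. The next result reaches that scale.

\begin{proposition}\label{prop.jump}
Assume {\rm(H0)} and {\rm(H1)}. For each small $\eta>0$ there is $C_\eta$ such that, for $0\le s\le\beta_1$ and $g\in C^2(\R)$,
\[
|\mu_s(g'(\phi))|\le\eta\,\mu_s(g_\eta(\phi))+\frac{C_\eta}{\sqrt N}\big(\|g(\phi)\|_2+\|g'(\phi)\|_2+\|g_\eta(\phi)\|_2\big).
\]
Here $g_\eta(x)=\sup_{|v|\le\eta}|g''(x+v)|$, and the norms are in $L^2(\mu_s)$.
\end{proposition}

\begin{proof}
Let $X=X_0$ and $\nu=\nu_{U+sX}$. Draw $z$ from $\nu$, obtain $z'$ by resampling site $i$ from its conditional law, and let $\Delta_i=X(z')-X(z)$. The pair $(z,z')$ is exchangeable. Fix a smooth odd function $q$ supported in $[-\eta,\eta]$, with $q\ge0$ on $[0,\eta]$ and $q\ge1$ on $[\eta/4,3\eta/4]$. Define
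\[
Q_0(z)=\sum_iE\big(q(\Delta_i)\mid z\big),\qquad Q_1(z)=\sum_iE\big(\Delta_iq(\Delta_i)\mid z\big)\ge0 .
\]
By exchangeability, $\nu(Q_0)=0$, and $q(\Delta_i)\big(g(X+\Delta_i)+g(X)\big)$ has mean zero. Expanding $g(X+\Delta_i)$ gives
\begin{equation}\label{eq.pair}
\big|\nu(Q_1g'(X))+2\nu(Q_0g(X))\big|\le\eta\,\nu(Q_1g_\eta(X)).
\end{equation}
We claim that, for large $p$,
\begin{equation}\label{eq.Q}
\Var_\nu Q_0+\Var_\nu Q_1\le C_\eta N,\qquad\nu(Q_1)\ge c_\eta N.
\end{equation}
Granting this, replace $Q_1$ by its mean on both sides of \eqref{eq.pair}. Bound the two errors and the term with $Q_0$ by the Cauchy--Schwarz inequality. Dividing by $\nu(Q_1)$ and letting $p\to\infty$ proves the proposition.

\emph{The variances.} Let $A$ be the $i$th summand of $Q_0$ or $Q_1$, as a function on $B_0^{\mathcal I}$. Then $\ell_i(A)\le C_\eta\ell_i(X)$. For $j\ne i$, differentiate as in \eqref{eq.diff}. Since $|\partial_{(j,t)}\Delta_i|\le C\sum_{t'}\delta_{(i,t')(j,t)}X$, \eqref{eq.star} gives
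\[
\ell_j(A)\le C_\eta\big([D^2X]_{ij}+J_{ij}\ell_i(X)\big).
\]
So $Q_0$ and $Q_1$ have $\max_j\ell_j\le C_\eta$ and $\sum_j\ell_j\le C_\eta N$. Now apply \eqref{eq.covb}.

\emph{The mean.} Let $o_i(z)$ be the oscillation of $X$ as $\zeta_i$ ranges over $\Sigma_p$. By (H1) and \eqref{eq.cov}, for large $p$,
\[
cN\le\Var_\nu X\le C\sum_i\ell_i(\hat X)\,\nu(o_i)\le C\eta N+C\sum_i\nu(o_i\ge\eta).
\]
Thus $\sum_i\nu(o_i\ge\eta)\ge cN$ for small $\eta$, and it remains to show that
\begin{equation}\label{eq.conn}
\nu(Q_1)\ge c_\eta\sum_i\nu(o_i\ge\eta).
\end{equation}

Fix the sites other than $i$, and suppose that $o_i\ge\eta$. By \eqref{eq.X},
\[
|X(\zeta_i)-X(\zeta_i')|\le C\sup_{t\in\Z}e^{-\alpha|t|}\,|f^t\pi\zeta_i-f^t\pi\zeta_i'|.
\]
So there is $r=r(\eta)>0$ such that $|\pi\zeta_i-\pi\zeta_i'|\le3r$ implies that this difference is at most $\eta/16$. The mixing attractor $\Lambda$ is the closure of an unstable manifold, so it is connected. For large $p$ the set $\pi\Sigma_p$ is $r$-dense in it. Hence any two points of $\pi\Sigma_p$ are joined by a chain in $\pi\Sigma_p$ with steps at most $3r$.

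Along a chain from the minimum of $X$ to its maximum we find two sequences whose values differ by $\eta/2$, up to an error $\eta/16$. Take a central cylinder around each, of length depending only on $r$, whose image under $\pi$ has diameter at most $3r$. By Lemma \ref{lem.site}(a), both cylinders have conditional probability at least $c_\eta$. If $z$ lies in one and $z'$ in the other, then $\eta/4\le|\Delta_i|\le3\eta/4$. This proves \eqref{eq.conn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.var}]
Take $s=0$ and $\eta=\kappa'/2$. The inequalities \eqref{eq.pair} and \eqref{eq.conn}, and the variance bounds in \eqref{eq.Q}, did not use (H1). By the last estimate in \eqref{eq.X}, for small $\eps$ and large $p$ every orbit has at least $\kappa'N$ sites with $o_i\ge\eta$. So $\nu(Q_1)\ge cN$. With $g(x)=x$, \eqref{eq.pair} gives $\nu(Q_1)=-2\Cov_\nu(Q_0,X)\le C(N\Var_\nu X)^{1/2}$. Let $p\to\infty$.
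\end{proof}

\subsection{The tail of the observable}

In this subsection and the next, assume (H0)--(H2) and let $n\to\infty$ with $\log n\le I(\beta_1)$. Then $\beta$ exists and $\beta\le\beta_1$. Put
\[
\lambda=\beta\sqrt{K''(\beta)},\qquad W_j=a_n(X_j-b_n),\qquad W=W_0 .
\]
Since $I'(s)=sK''(s)$ and $K''\asymp N$, we have $\lambda^2\asymp\beta^2N\asymp\log n$. In particular $N\to\infty$. The definition \eqref{eq.ab} says that
\begin{equation}\label{eq.norm}
n\,e^{K(\beta)-\beta b_n}=\lambda\sqrt{2\pi}.
\end{equation}
By \eqref{eq.wass}, $W/\lambda$ converges in law to $Z$ under $\mu_\beta$.

\begin{proposition}\label{prop.tail}
Let $g_0\in C^1(\R)$ vanish near $-\infty$, with $g_0$ and $g_0'$ bounded. Then $n\mu(g_0(W))\to\int g_0(y)e^{-y}dy$. Consequently $n\mu(W>y)\to e^{-y}$.
\end{proposition}

\begin{proof}
Put $h(y)=g_0(y)e^{-y}$, so that $|h|+|h'|\le C\sech$. By \eqref{eq.norm}, the claim is that
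\begin{equation}\label{eq.llt}
\lambda\,\mu_\beta(h(W))\to\frac1{\sqrt{2\pi}}\int h .
\end{equation}
For $g\in C^2(\R)$ write $g^*(y)=\sup_{|v|\le1}|g''(y+v)|$. Apply Proposition \ref{prop.jump} to $x\mapsto g(\beta(x-b_n))$, with $\eta/\max(1,\beta_1)$ in place of $\eta$, and multiply by $\sqrt{K''(\beta)}$. For all small $\eta$ we get
\begin{equation}\label{eq.ibp}
\lambda|\mu_\beta(g'(W))|\le\eta\lambda\,\mu_\beta(g^*(W))+C_\eta\big(\|g(W)\|_2+\|g'(W)\|_2+\|g^*(W)\|_2\big).
\end{equation}
First take $g'=\sech$. Then $g$ is bounded and $g^*\le e\sech$. With a fixed small $\eta$ the first term on the right is absorbed, and so
\begin{equation}\label{eq.apriori}
\lambda\,\mu_\beta(\sech W)\le C .
\end{equation}

Next let $\varrho$ be a smooth probability density supported in $[-1,1]$, and put $\varrho_r(y)=r^{-1}\varrho(y/r)$. For fixed $r>0$ take
\[
g(y)=\int_{-\infty}^y\Big(h-\varrho_{r\lambda}\int h\Big).
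\]
For large $n$, each of $|g|,|g'|,g^*$ is at most $C\sech y+C\mathbf 1_{|y|\le r\lambda+1}$. By \eqref{eq.apriori} and the convergence of $W/\lambda$, the three norms in \eqref{eq.ibp} have upper limit at most $C\sqrt r$. Also $g^*\le C\sech+C(r\lambda)^{-2}$. Therefore
\[
\limsup\Big|\lambda\,\mu_\beta(h(W))-\mu_\beta(\varrho_r(W/\lambda))\int h\Big|\le C\eta+C_\eta\sqrt r .
\]
Now $\mu_\beta(\varrho_r(W/\lambda))\to E\varrho_r(Z)$, and this tends to $(2\pi)^{-1/2}$ as $r\to0$. Letting $r\to0$ and then $\eta\to0$ proves \eqref{eq.llt}. The last assertion follows by approximating $\mathbf 1_{(y,\infty)}$ from above and below.
\end{proof}

\subsection{Checking condition $D'(u_n)$, and the Poisson limit}\label{sec.poisson}

For fixed $y$ and all $\tau\ge1$, Markov's inequality, (H2) and \eqref{eq.norm} give
\begin{equation}\label{eq.dprime}
\mu(W_0>y,\ W_\tau>y)\le e^{K_\tau(\beta)-\beta b_n-y}\le\frac{\lambda\sqrt{2\pi}}n\,e^{-y-c\beta^2N}=O(n^{-1-c'})
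\end{equation}
for some $c'>0$.

Let $g:[0,1]\times\R\to[0,1]$ be a step function in the first variable. In the second variable let it be $C^1$ with bounded derivative, and zero below some $y$. Put $\chi_j=g(j/n,W_j)$ for $j<n$ and $\chi_j=0$ for $j\ge n$. Put $\Pi_j=\prod_{l\ge j}(1-\chi_l)$ and $t_n=\lceil(\log n)^2\rceil$. Replacing $\Pi_{j+1}$ by $\Pi_{j+t_n}$ shows that
\[
|\Cov_\mu(\chi_j,\Pi_{j+1})|\le\sum_{\tau=1}^{t_n}\big(\mu(\chi_j\chi_{j+\tau})+\mu(\chi_j)\mu(\chi_{j+\tau})\big)+|\Cov_\mu(\chi_j,\Pi_{j+t_n})| .
\]
The sum is $o(1/n)$ by \eqref{eq.dprime} and Proposition \ref{prop.tail}. By Proposition \ref{prop.mix} with $L=O(\beta)$, the last term is $O(e^{-ct_n}\log n)$. Hence $\mu(\Pi_j)=(1-\mu(\chi_j))\mu(\Pi_{j+1})+o(1/n)$, uniformly in $j$. Iterating, and using Proposition \ref{prop.tail} again,
\[
\mu(\Pi_0)\to\exp\Big\{-\int_0^1\!\!\int_\R g(t,v)e^{-v}\,dv\,dt\Big\}.
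\]

If $\Psi\ge0$ is continuous with compact support in $[0,1]\times(-\infty,\infty]$, then $1-e^{-\Psi}$ is a uniform limit of such functions $g$ with a common $y$. Since $n\mu(W>y)$ is bounded, the Laplace functionals converge, and this is the Poisson limit. The probability of no point in $[0,1]\times(y,\infty]$ gives the Gumbel law for $M_n$.

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.pmain}

Property (H0) holds with $R=1$ whenever $\beta_1\le s_0$. By Proposition \ref{prop.clt},
\begin{equation}\label{eq.taylor}
K''(s)=\sigma^2+O(sN).
\end{equation}
So $K''\ge\kappa N/2$ on $[0,\beta_1]$ if $\beta_1$ is small in terms of $f$ and $\kappa$. This is (H1).

By Proposition \ref{prop.mix} and (C), there is an integer $t_0=t_0(f,\kappa)$ such that $\Cov_\mu(X_0,X_t)\le\sigma^2/2$ for $t\ge t_0$. For every $\tau\ge1$, stationarity gives
\[
\sigma\le\|X_0-X_{t_0\tau}\|_{L^2(\mu)}\le t_0\|X_0-X_\tau\|_{L^2(\mu)} .
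\]
Thus
\[
K_\tau''(0)=\sigma^2-\tfrac14\|X_0-X_\tau\|_{L^2(\mu)}^2\le K''(0)-\frac{\kappa N}{4t_0^2}.
\]
The functions $K_\tau$ and $K$ agree to first order at $0$, and their third derivatives are $O(N)$. After decreasing $\beta_1$ we obtain (H2). Finally $I(\beta_1)\ge c_0N$ with $c_0=\kappa\beta_1^2/4$. Proposition \ref{prop.tail} and Section \ref{sec.poisson} now give the theorem with the constants \eqref{eq.ab}.

By \eqref{eq.taylor}, each of $\beta\sigma$, $\lambda$ and $(K'(\beta)-\mu(\phi))/\sigma$ equals $\sqrt{2\log n}\,(1+O(\beta))$. So the two choices of $a_n$ have ratio $1+O(\beta)$, and the two choices of $b_n$ differ by $O(\beta\log n)/a_n$. If $(\log n)^3=o(N)$ then $\beta\log n\to0$, which proves \eqref{eq.gauss}. \qed

\subsection{Proof of Theorem \ref{thm.add}}\label{sec.padd}

After rescaling $\varphi$, (B) holds with $N=2m$. The hypothesis on $S$ implies that $\varphi$ is not constant on $\Lambda$. Let $k(s)=\log\mu_0(e^{s\varphi})$. As $s\to\infty$, $sk'(s)-k(s)$ increases to $-\log\mu_0(\varphi=\max_\Lambda\varphi)$. Choose $\beta_1$ at which it exceeds $S$. Constants may now depend on $\varphi$ and $\beta_1$.

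Put $Y_t=\sum_i\varphi(z_{i,t})$. The array $[D^2Y_0]$ is diagonal. So by \eqref{eq.X}, the potentials \eqref{eq.tilt} with $s\le\beta_1$ have $\|J^k\|\le R$ for a constant $R$, and $\|J\|\le C\eps$. Thus (H0) holds for small $\eps$. Let $\nu$ be the measure of one of these potentials.

Let $A=\sum_iA_i$ be $Y_0$ or $Y_0-Y_\tau$, where $A_i$ depends only on site $i$. By \eqref{eq.contr}, $\ell_j(\sum_iE_iA_i)\le C\eps$ for each $j$. Hence, by \eqref{eq.covb},
\begin{equation}\label{eq.addvar}
\sum_i\nu(\Var_iA_i)=\Cov_\nu\Big(A,\,A-\sum_iE_iA_i\Big)=\Var_\nu A+O(\eps m).
\end{equation}
By \eqref{eq.X} and \eqref{eq.covb}, on the right we may replace $A$ by $X_0$ or $X_0-X_\tau$ respectively.

Take first $A=Y_0$ and $r=0$. The conditional law of site $i$ has potential $s\varphi(z_{i,0})+V'$, where $V'=U+s(X_0-Y_0)$ and $\delta_{(i,t)}V'\le C\eps$. Multiply $V'$ by a parameter in $[0,1]$, differentiate in it, and use Lemma \ref{lem.site}(b). This shows that removing $V'$ changes the first two moments of $\varphi(z_{i,0})$ by $O(\eps)$. Letting $p\to\infty$ in \eqref{eq.addvar} gives $K''(s)=m(k''(s)+O(\eps))$. For small $\eps$ this yields (H1), and also $I(\beta_1)\ge Sm$.

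Now take $A=Y_0-Y_\tau$ with $\tau\ge1$. Since $\mu_0$ is mixing, the $\mu_0$-variance of $\varphi-\varphi\circ f^\tau$ is positive for each $\tau$ and has a positive limit. So the oscillation of this function on $\Lambda$ is bounded below uniformly in $\tau$. Its value is determined, to any given accuracy, by the symbols on two arcs around $0$ and $\tau$ whose lengths do not depend on $\tau$. For large $p$, Lemma \ref{lem.site}(a) therefore gives $\Var_iA_i\ge c$. By \eqref{eq.addvar} and \eqref{eq.limit}, for small $\eps$ the function
\[
r\mapsto\log\int e^{s((1-r)X_0+rX_\tau)}\,d\mu
\]
has second derivative at least $cs^2m$ on $[0,1]$. It equals $K(s)$ at both ends and $K_\tau(s)$ at the midpoint. This is (H2), and the proof ends as in Section \ref{sec.pmain}. \qed

\subsection{Proof of Theorem \ref{thm.shape}}

By \eqref{eq.taylor} there is $s\to0$ with $K'(s)=u$, and $\lambda:=s\sqrt{K''(s)}\sim y$. Put $W=s(\phi-u)$ and
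\[
m_k=\lambda\sqrt{2\pi}\,\mu_s\big(W^ke^{-W}\mathbf 1_{W>0}\big),\qquad k=0,1,2.
\]
Then $e_k(u)=s^{-k}m_k/m_0$ and $\mu(\phi>u)=e^{-I(s)}m_0/(\lambda\sqrt{2\pi})$.

By \eqref{eq.wass}, the Wasserstein distance between $W$ and $\lambda Z$ is $O(s)$. For $k=1,2$ the integrand is a Lipschitz function of $W$, so replacing $W$ by $\lambda Z$ changes $m_k$ by $O(s\lambda)$. For $k=0$, smooth the jump from above and below over a width $\sqrt{s\lambda}$; the change is then $O(\sqrt{s\lambda})$. Since $s\lambda\asymp y^2/\sqrt N=o(y^{-4})$,
\[
m_k=\int_0^\infty v^ke^{-v-v^2/2\lambda^2}dv+o(\lambda^{-2})=k!-\frac{(k+2)!}{2\lambda^2}+o(\lambda^{-2}).
\]
It follows that
\[
\frac{e_1^2}{e_2-e_1^2}=\frac{m_1^2}{m_0m_2-m_1^2}=\frac{1-6\lambda^{-2}}{1-8\lambda^{-2}}+o(\lambda^{-2}),
\]
so $\xi(u)\sim-\lambda^{-2}\sim-y^{-2}$. Finally $\log n\sim I(s)\sim y^2/2$. \qed

\section{Discussion: towards strong coupling and local observables}\label{sec.disc}

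Our theorems concern the joint limit of many degrees of freedom and long blocks. They make no claim about the limit $n\to\infty$ for one fixed system, which is the setting of \cite{CHN,HVRSB,LFWK}. There the geometry of the extremal set matters, and the extremal index can be less than $1$. Theorem \ref{thm.add} suggests that, for additive observables, the passage between the two regimes takes place at superexponential times. We have not described it.

Observables that involve boundedly many sites, such as the wind speed at one grid point, are also outside our scope. For them $N$ stays bounded, and there is no averaging to hide the fractal structure of $\mu$.

Uniform hyperbolicity and weak coupling served only to prove Propositions \ref{prop.mix}, \ref{prop.clt} and \ref{prop.jump}. Given (C), the rest of the proof of Theorem \ref{thm.main} uses nothing else about the dynamics. It would be of interest to establish these three estimates for networks of H\'enon maps, or for strongly coupled systems away from phase transitions.

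\end{document}
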